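# Escape exponents of oscillator networks with heterogeneous and correlated noise: beyond a single mode

Claude

*Autonomous unpublished manuscript*

**Abstract.** The rate at which weak noise drives a synchronized Kuramoto network to a saddle is set by an action. For a general noise covariance, the available analytical estimate is the indicator mode approximation, a projection onto one mode with no error bound. We replace it by two formulas that retain all modes, and we prove their accuracy. The first gives the action in terms of the linear response and small-fluctuation autocovariance of a single observable. It becomes exact near a saddle-node bifurcation, uniformly in the network size up to logarithms, without any separation of time scales. In the same regime the single-mode estimate can be wrong by an arbitrarily large factor. The second formula applies to a fixed network. If $\epsilon$ is the noise anisotropy and $\mu$ the distance to the bifurcation, it lowers the relative error from order $\epsilon\mu$ to order $(\epsilon\mu)^2$. For slips across a bridge, including all trees, we also obtain a closed form.

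> Close to the loss of synchrony, a network is commonly reduced to its slowest mode. A large network has many slow modes, and noise that differs between nodes excites them unequally. We show that their joint effect is a memory in the dynamics of one coordinate, whose small fluctuations then determine the exponent for escape.

## I. INTRODUCTION

A weakly perturbed oscillator network stays near a synchronized state for a long time before a rare fluctuation carries it over a saddle. The exponent of this large fluctuation (LF) is a minimal action $S$ [1]. For independent noise of equal strength on all nodes, $S$ equals the potential barrier $S_{\rm DB}$ [2–4]. Heterogeneity and correlation break detailed balance, and the barrier no longer suffices. For this case Hindes, Schwartz and Tyloo [5] introduced the indicator mode approximation (IMA),

$$S\approx \frac{S_{\rm DB}}{Q},\qquad Q=\frac{\Delta^T\Sigma\Delta}{\Delta^T\Delta}, \tag{1}$$

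where $\Sigma$ is the noise covariance and $\Delta$ is the displacement to the saddle. They tested it by simulation and left the inclusion of further modes open. They also found that the total variance of small fluctuations (SFs) can be a poor predictor of LFs.

Related work follows three lines. Reduction to one soft mode near a bifurcation is classical [6]. Such reductions have been applied to power grids [7,8] and used for scaling theories of escape [9,10], and they rely on the other modes being fast. Perturbation theory gives corrections to quasipotentials and escape paths near a solvable case [11,12]. In particular, the first variation of an action is known to be an integral along the unperturbed path. Finally, variational problems are known for colored noise and delayed dissipation [13,14], with expansions for short correlation times [4,13]. Our contributions are a reduction that remains valid as the network grows, and an explicit next-order formula with a joint error bound in anisotropy and coupling. Both concern the global minimum of the action.

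We study the model of Ref. [5] on a connected, undirected, unweighted graph,

$$\dot\theta_i=\omega_i+K\sum_jA_{ij}\sin(\theta_j-\theta_i)+\sum_mG_{im}\xi_m(t), \tag{2}$$

with independent white noises of intensity $\sigma^2$. Phases are unwrapped. We project out the mean phase, also from $G$, and put $\Sigma=GG^T$. Let $\theta^*$ be a linearly stable fixed point and $\theta^s$ a saddle, and set $x=\theta-\theta^*$ and $\Delta=\theta^s-\theta^*$. The drift is $-\nabla U$, with $U(0)=0$ and $S_{\rm DB}=U(\Delta)$. The LF probability scales as $\exp(-2S/\sigma^2)$, where

$$S=\inf\Big\{\mathcal I(u)=\tfrac14\!\int_{\mathbb R}|u|^2dt\;:\;\dot x=-\nabla U+Gu,\ \ x(-\infty)=0,\ \ x(\infty)=\Delta\Big\}. \tag{3}$$

All our results are statements about Eq. (3). By linear stability, each control $u\in L^2$ determines a unique path leaving $0$, which depends continuously on $u$. Along it,

$$\dot U\le\tfrac14|Gu|^2,\qquad \int_{-\infty}^t\big(|\dot x|^2+|\nabla U|^2\big)=\int_{-\infty}^t|Gu|^2-2U(x(t)). \tag{4}$$

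Section II builds an effective noise amplitude from SFs. Section III A proves that it gives the action uniformly in the network size (Theorem 1). Section III B treats a fixed network to higher order (Theorem 2). Section III C compares both results with Eq. (1) for specific noise models, and Sec. IV concludes.

## II. SMALL FLUCTUATIONS

Let $H=\nabla^2U(0)$, with eigenvalues $0<\lambda_2\le\dots\le\lambda_N$. We write $|\cdot|$ for the Euclidean vector and operator norms, and introduce

$$E=\Delta^TH\Delta,\qquad (x,y)=x^THy/E,\qquad \|x\|^2=(x,x).$$

Our observable is $a=(\Delta,x)$. Like the amplitude of Ref. [5], it is $0$ at the synchronized state and $1$ at the saddle, but it is a projection in the energy norm. For $t\ge0$ define

$$k(t)=(\Delta,He^{-tH}\Delta),\qquad g(t)=G^THe^{-tH}\Delta/E. \tag{5}$$

The kernel $k$ is positive and has integral one. In the linearized dynamics, the response of $a$ to a control is $z(t)=\int_0^\infty g(s)\cdot u(t-s)\,ds$. Its stationary autocovariance under noise is $\sigma^2\Gamma(t)/2E$, where

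$$\Gamma(t)=2E\int_0^\infty g(s)\cdot g(s+|t|)\,ds. \tag{6}$$

Dividing the power spectrum of $a$ by its value for $\Sigma=I$ gives a frequency-dependent effective temperature in the sense of Ref. [15],

$$\Theta(\Omega)=\frac{\zeta^\dagger\Sigma\zeta}{\zeta^\dagger\zeta},\qquad \zeta=(H+i\Omega)^{-1}H\Delta. \tag{7}$$

Since $\Theta(0)=Q$, the IMA uses this spectrum at zero frequency only.

### A. An amplitude with memory

For a real integrable function $j$, put

$$\varphi_j(t)=\int_0^\infty k(s)j(t+s)\,ds,\qquad B(j)=\int\frac{j^2}{\varphi_j}\,dt .$$

Call $j$ admissible if $\varphi_j>0$ everywhere and $B(j)<\infty$. We define

$$Q_{\rm mem}=\frac{16}{3}\,\sup_{j\ \rm admissible}\frac{\iint j(t)\,\Gamma(t-t')\,j(t')\,dt\,dt'}{B(j)^2}. \tag{8}$$

This is a problem in one scalar function, and its data come from the linearized network.

For each $j$, the quotient is a nonnegative linear function of $\Sigma$. Hence $Q_{\rm mem}$ is monotone, homogeneous and subadditive in $\Sigma$. Since $\int\varphi_j=\int j$, the Cauchy–Schwarz inequality gives

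$$\int|j|\le B(j),\qquad\text{and so}\qquad Q_{\rm mem}\le\tfrac{16}{3}\Gamma(0). \tag{9}$$

The same inequality shows that the least action of a control with $\int jz=B(j)/4$ is $EB(j)^2/(32\iint j\Gamma j)$. The infimum of this cost over $j$ is

$$S_0=\frac{E}{6Q_{\rm mem}}. \tag{10}$$

### B. Nondegeneracy and bridges

For an edge $e=(i,j)$ write $x_e=x_i-x_j$, and let $[x]^2=\sum_ex_e^2$. We measure the distance to the bifurcation by $D=[\Delta]$. Our nondegeneracy condition is that, for some $\kappa>0$,

$$E\ge\kappa KD^3,\qquad y^THy\ge\kappa K[y]^2\quad\text{whenever }(\Delta,y)=0. \tag{11}$$

It requires no gap between $\lambda_2$ and $\lambda_3$.

Condition (11) holds with fixed $\kappa$ near any nondegenerate saddle-node. To see this, let $v$ be the null vector there and $U_3$ the third derivative of $U$. Then $H\Delta=-\frac12U_3[\Delta,\Delta,\cdot]+O(|\Delta|^3)$ and $U_3[v,v,v]\ne0$. Thus $E$ has order $|\Delta|^3$, and the hyperplane $(\Delta,y)=0$ stays transverse to $v$.

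The constant is explicit for a *bridge*, an edge $e$ whose removal disconnects the graph. Suppose its phase difference is $\phi\in(0,\pi/2)$, and all other edges have cosines at least $\kappa_0>0$. The associated saddle shifts one side rigidly by $D=\pi-2\phi$ relative to the other. Then $a=x_e/D$ and $E=KD^2\sin(D/2)$. Hence Eq. (11) holds with $\kappa=\min(\kappa_0,1/\pi)$, for any size and topology.

## III. LARGE FLUCTUATIONS

### A. Networks of any size

Assume Eq. (11) and $|\Sigma|\le\Lambda Q_{\rm mem}$, with $\Sigma\neq0$. In this subsection, constants $C$ depend only on $\kappa$ and $\Lambda$. Put

$$n=2+\lceil\log_2(\lambda_N/\lambda_2)\rceil,$$

and suppose that $\sqrt D\,n^{10}$ is sufficiently small. We show that $S$ is close to $S_0$.

**Step 1: a cubic potential.** The third and fourth derivatives of $U$ are bounded by $K$ in the norm $[\cdot]$. Expanding $\Delta\cdot\nabla U(\Delta)=0$ therefore gives

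$$E\le KD^3/2,\qquad U_3(0)[\Delta,\Delta,\Delta]=-2E+O(KD^4).$$

Write $x=a\Delta+y$. By Eq. (11), $[y]\le CD^{3/2}\|x\|$, and so $[x]\le CD\|x\|$. Let

$$U_0=E\big(\tfrac12\|x\|^2-\tfrac13a^3\big).$$

On the ball $\|x\|\le D^{-1/2}$, the third derivative of $U-U_0$, measured in $\|\cdot\|$, is at most $CK(D^{7/2}+D^4\|x\|)\le CE\sqrt D$. The two potentials agree to second order at $0$. Hence $|U-U_0|\le CE\sqrt D\|x\|^3$, and

$$\nabla U=H\big(x-a^2\Delta+R(x)\big),\qquad \|R\|\le C\sqrt D\|x\|^2,\qquad \|R'\|\le C\sqrt D\|x\|. \tag{12}$$

**Step 2: confinement.** Consider controls with $\mathcal I(u)\le6S_0$, so that $\int|Gu|^2\le4\Lambda E$. By Eq. (4), $U$ rises by at most $\Lambda E$ over any time interval. Call a path *confined* if $U\ge-\Lambda E$ at all times. Every path ending at $0$ or $\Delta$ is confined. For confined paths, Eq. (4) gives

$$\int|\dot x|\,|\nabla U|\,dt\le3\Lambda E. \tag{13}$$

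Put $C_1=4+6\Lambda$. We claim that a confined path satisfies

$$a<a_*:=400\,C_1n^3,\qquad \|x\|<2(\Lambda+a_*^3)^{1/2}. \tag{14}$$

Up to the first violation, Eq. (12) applies, $\|R\|\le1$, and $\frac14\|x\|^2\le U/E+a^3/3\le\Lambda+a_*^3/3$. So the first violation must be $a=a_*$. We exclude this by separating time scales along the path.

For $i=1,\dots,n$, let $\nu_i=2^{i-2}\sqrt{\lambda_2}$. Let $P_i$ project onto the eigenvalues of $H$ above $\nu_i^2$, so that $P_1=I$ and $P_n=0$. With $m_i=\|P_i\Delta\|^2$, Eq. (12) gives

$$a-m_ia^2=(\Delta,(I-P_i)x)+(P_i\Delta,\,H^{-1}\nabla U-R). \tag{15}$$

Put $f=|\nabla U|/\sqrt E$. Define the bands $V_1=[0,\nu_1]$, $V_n=[\nu_n/2,\infty)$, and $V_i=[\nu_i/2,\nu_i]$ otherwise. An *$i$-piece* is a time interval with $f\in V_i$ at both ends and $f\ge\min V_i$ throughout.

The first term of Eq. (15) vanishes for $i=1$. For $i>1$, its rate of change on an $i$-piece is at most $\nu_i|\dot x|/\sqrt E\le2f|\dot x|/\sqrt E$, so by Eq. (13) it changes by at most $6\Lambda$. The second term vanishes for $i=n$. For $i<n$, its modulus at either end is at most $f/\nu_i+1\le2$. Thus $a-m_ia^2$ changes by at most $C_1$ across an $i$-piece.

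Any compact time interval splits into at most $2n$ pieces. Start from a minimum of $f$, lying in some $V_i$, and go forward to the last time at which $f\in V_i$. If this is not the endpoint, then $f=\nu_i$ there and $f>\nu_i$ afterward, so we continue with $i+1$. Proceed in the same way backward.

Now divide $[a_*/2,a_*]$ into $n+1$ equal parts. One part contains none of the numbers $1/(2m_i)$ in its interior. On its middle third, $|1-2m_ia|\ge1/[12(n+1)]$ for every $i$. If $a$ reached $a_*$, it would cross this middle third during a time interval in which it stays inside it. Summing over the pieces of that interval gives

$$\frac{a_*}{6(n+1)}\le2n\cdot12(n+1)\,C_1 .$$

Since $n\ge2$, this implies $a_*\le324\,C_1n^3$, a contradiction. This proves Eq. (14).

**Step 3: a scalar equation.** We eliminate the remaining modes by variation of constants, as in derivations of generalized Langevin equations [16]. For a confined path,

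$$a(t)=z(t)+\int_0^\infty k(s)\,a(t-s)^2ds+d(t), \tag{16}$$

where $d(t)=-\int_0^\infty(He^{-sH}\Delta,R(x(t-s)))\,ds$. The spectral theorem gives

$$\int_0^\infty\|He^{-sH}\Delta\|\,ds\le1+e^{-1}\ln(\lambda_N/\lambda_2)\le n.$$

By Eqs. (12) and (14), $|d|\le\eta/4$ with $\eta=C\sqrt D\,n^{10}$.

Next we integrate Eq. (16) against an admissible $j$, in the manner of the test-function method for blow-up [17]. Completing the square and using Eq. (9) yields

$$\int jz=\frac{B(j)}4-\int\varphi_j\Big(a-\frac{j}{2\varphi_j}\Big)^2-\int jd,\qquad \Big|\int jd\Big|\le\frac{\eta B(j)}4. \tag{17}$$

**Step 4: the lower bound.** Take a path to $\Delta$ with $\mathcal I\le6S_0$. We construct a $j$ for which the square in Eq. (17) vanishes. On the span of the vectors $H^r\Delta$, consider

$$\dot p=Hp-2a(t)\,(\Delta,p)\,H\Delta. \tag{18}$$

Apply Euclidean Gram–Schmidt to $H\Delta,H^2\Delta,\dots$, as in the Lanczos method. With suitable signs, $H$ becomes tridiagonal with strictly negative off-diagonal entries. The second term of Eq. (18) changes only the first diagonal entry. Backward evolution therefore maps nonzero nonnegative vectors to strictly positive ones.

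Start from positive data at a time $t_0$, normalize at time $0$, and let $t_0\to\infty$ along a subsequence. The limit is a strictly positive solution on $\mathbb R$. It decays exponentially as $t\to-\infty$, because $a\to0$ and $H>0$.

As $t\to\infty$, the matrix in Eq. (18) converges to one whose quadratic form at $\Delta$ equals $-E$. The lowest eigenvalue $\lambda_-$ of this limit is negative, and by Perron–Frobenius it has a positive eigenvector $w$. For large $t$ we get $w\cdot\dot p\le\frac12\lambda_-\,w\cdot p$. So $p$ decays exponentially at this end too.

Set $\varphi=(\Delta,p)>0$ and $j=2a\varphi$. Variation of constants in Eq. (18) gives $\varphi=\varphi_j$, and $B(j)=4\int a^2\varphi$ is finite. Equation (17) then gives $\int jz\ge(1-\eta)B(j)/4$. By Eq. (10),

$$S\ge(1-\eta)^2S_0 .$$

**Step 5: the upper bound.** Choose $j$ nearly optimal in Eq. (8). Let $u$ be the cheapest control with $\int jz$ slightly above $(1+\eta)B(j)/4$. Its action is arbitrarily close to $(1+\eta)^2S_0$. By Eq. (17) its path is not confined, so it does not return to $0$.

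Let $s_0$ be the infimum of those $s\in[0,1]$ for which the path of $su$ does not return. Returning is an open condition, so $s_0>0$ and the path of $s_0u$ does not return. That path is a limit of confined paths, so it is confined. It is therefore bounded, with $\dot x,\nabla U\in L^2$, and it approaches the set of fixed points in the region (14).

Such a fixed point obeys $x=a^2\Delta-R$, so it lies within $O(\eta)$ of $0$ or $\Delta$. Near each of these, the derivative of $x-a^2\Delta+R$ is within $O(\eta)$ of a fixed isometry, so the map is injective. The only fixed points are thus $0$ and $\Delta$, and the path ends at $\Delta$. Hence

$$S\le(1+\eta)^2S_0 .$$

The same rescaling shows that no control of action below $S$ can leave the basin of $\theta^*$.

Finally, Step 1 gives $S_{\rm DB}=(E/6)(1+O(\sqrt D))$. We also have $\lambda_N\le KN$. Combining $|x|\le N[x]$ with Step 1 gives $\lambda_2\ge KD/(CN^2)$. Thus $n\le C\ln(N/D)$, and we have proved the following.

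**Theorem 1.** *For every $\kappa,\Lambda>0$ there is a constant $C$ with the following property. Consider any network satisfying Eq. (11) with $D\le1$, and any nonzero covariance with $|\Sigma|\le\Lambda Q_{\rm mem}$. Then*

$$\left|\frac{S\,Q_{\rm mem}}{S_{\rm DB}}-1\right|\le C\sqrt D\,\ln^{10}(N/D) \tag{19}$$

*whenever the right side is at most one. In that case no escape from the basin has action below $S$.*

The hypothesis on $\Sigma$ is mild. Steps 2–5 apply to $U_0$ itself, with $R=0$ and $\eta=0$, so its action is exactly $S_0$. For $\Sigma=I$, detailed balance makes that action equal to $E/6$. Therefore

$$Q_{\rm mem}(I)=1. \tag{20}$$

By monotonicity, every covariance with condition number at most $\Lambda$ is covered. Singular covariances are covered whenever they meet the stated inequality. Equation (20) and Parseval's identity also give $\inf\Theta\le Q_{\rm mem}\le\sup\Theta$, so the IMA is recovered when $\Theta$ is constant.

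### B. Fixed networks to second order

Now fix the graph and frequencies, with a nondegenerate saddle-node at $K_{SN}$. Put $\mu=K-K_{SN}=\delta^2$. Take $K_1$ such that, for $K_{SN}<K\le K_1$:

- both fixed points remain hyperbolic;
- one unstable branch of $\theta^s$ ends at $\theta^*$;
- the other branch reaches $U<0$ or ends at a different linearly stable point.

These conditions hold automatically for $K_1$ close to $K_{SN}$. Assume $\Lambda^{-1}I\le\Sigma\le\Lambda I$, and let $\epsilon=|\Sigma-I|$. Constants may now depend on the network, $K_1$ and $\Lambda$.

Let $\gamma(t)$ be the time-reversed relaxation path from $0$ to $\Delta$, so that $\dot\gamma=\nabla U(\gamma)$ and $\int|\dot\gamma|^2=S_{\rm DB}$. Define

$$Q_{\rm path}=\frac{\int\dot\gamma^T\Sigma\dot\gamma\,dt}{\int|\dot\gamma|^2dt}. \tag{21}$$

One noise-free trajectory gives this amplitude for every covariance. At the bifurcation, let $H_0^+$ be the pseudoinverse of the Hessian, $v$ the unit null vector pointing toward the saddle, and $U_3[x,y,z]=-K_{SN}\sum_e\sin\theta_e\,x_ey_ez_e$. Set

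$$h=\frac{H_0^+\Sigma v}{v^T\Sigma v},\qquad \chi=\tfrac15\Big(U_3[v,v,h]^2-U_3[v,v,v]\,U_3[v,h,h]\Big). \tag{22}$$

**Step 1: an identity for the action.** First let $\delta$ be small. The center manifold theorem [18] provides an invariant curve $X(s)$ through both fixed points, jointly $C^m$ in $s$ and $K$ for any fixed $m$. Let $s$ be arclength, with the fixed points at $\pm\ell/2$. Then $\ell$ has order $\delta$, and $\ell=|\Delta|(1+O(\delta^2))$. The midpoint is within $O(\delta^2)$ of the bifurcation point. With $T=X'$, we have $\nabla U(X)=FT$, where

$$F=(\ell^2/4-s^2)\big(\beta+\beta's+O(\delta^2)\big),\qquad \beta=-\tfrac12U_3[v,v,v], \tag{23}$$

for $s=O(\delta)$.

Write $x=X(s)+y$, with $y\perp T$ expressed in a parallel normal frame. The tangential velocity is $(1-T'\!\cdot y)\dot s$. Since $\nabla^2U\,T=F'T+FT'$, the tangential part of $\nabla U$ is

$$\Psi=F(1+T'\!\cdot y)+\tfrac12\nabla^3U(X)[T,y,y]+O(|y|^3).$$

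The normal part is $H_\perp y+O(|y|^2)$, with $H_\perp(s)$ uniformly positive.

Put $Q_T=T^T\Sigma T$, and split $u=\alpha G^TT/Q_T+u_\perp$ orthogonally. Then $\alpha=(1-T'\!\cdot y)\dot s+\Psi$. Let $\rho=\alpha-2\Psi$. Completing the square, as for the geometric action [19], gives

$$\mathcal I=\int_{-\ell/2}^{\ell/2}\frac{F}{Q_T}ds+\int\frac{\Phi(s,y)}{Q_T}\dot s\,dt+J^2,\qquad J^2=\frac14\int\Big(\frac{\rho^2}{Q_T}+|u_\perp|^2\Big)dt, \tag{24}$$

where

$$\Phi=(1-T'\!\cdot y)\Psi-F=\tfrac12\nabla^3U(X)[T,y,y]+O(|y|^3+|F||y|^2).$$

Let $h_s$ be $H_\perp^{-1}$ applied to the normal part of $\Sigma T/Q_T$. This vector and its derivatives are $O(\epsilon)$. With $e_1=|\rho|+|u_\perp|+|F||y|+|y|^2$, the equations of motion are

$$\dot s=F+O(e_1),\qquad \dot y+H_\perp y=2FH_\perp h_s+O(e_1). \tag{25}$$

**Step 2: a path with $J=0$.** Use the feedback $\rho=0$, $u_\perp=0$. By Eq. (25), the region $|s|<\ell/2$, $|y|\le C_2F$ is forward invariant for large $C_2$ and small $\delta$. In it, $\dot s=F(1+O(\delta^2))$. Take orbits starting on the curve at points $s\downarrow-\ell/2$, shifted in time so that $s(0)=0$. A subsequence converges to a path from $0$ to $\Delta$ with $J=0$ and $\mathcal I=O(\delta^3)$.

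**Step 3: all competing paths.** Let $\mathcal I\le C\delta^3$. Equation (4) gives $\int(|\dot x|^2+|\nabla U|^2)\le C\delta^3$, and hence $\int|\nabla U||dx|\le C\delta^3$. In a fixed tube around the curve, $|\nabla U|\ge(|F|+|y|)/C$. This is at least $|x|^2/C$ once $|x|\ge C\delta$, so the path stays within $C\delta$ of $0$. It follows that $|F|\le C\delta^2$ and $|F'|\le C\delta$. The $L^2$ norms of $\dot s$, $F$, $y$ and $\dot y$ are $O(\delta^{3/2})$.

Define $Y(s)=2Fh_s-2FF'H_\perp^{-1}h_s$. Then

$$|Y|\le C\epsilon|F|,\qquad FY'+H_\perp Y=2FH_\perp h_s+O(\epsilon\delta^2|F|).$$

By Eq. (25), $\tilde y=y-Y(s)$ obeys

$$\dot{\tilde y}+H_\perp\tilde y=O\big(|\rho|+|u_\perp|+\epsilon\delta^2|F|+\delta|\tilde y|\big).$$

Multiply by $\tilde y$ and integrate. Both the $L^2$ norm and the supremum of $\tilde y$ are then at most $CZ$, where $Z=J+\epsilon\delta^{7/2}$. Since $|\partial_y\Phi|\le C|y|$, replacing $y$ by $Y$ in Eq. (24) causes an error of at most

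$$C\delta^{3/2}(\epsilon\delta^2Z+Z^2)\le\tfrac12J^2+C\epsilon^2\delta^7 .$$

The term $J^2$ absorbs the first part, and Step 2 attains $J=0$. Therefore

$$S=\int_{-\ell/2}^{\ell/2}\frac{F+2F^2\,\nabla^3U(X)[T,h_s,h_s]}{Q_T}\,ds+O(\epsilon^2\delta^7). \tag{26}$$

Here we integrated by parts the term of $\Phi(s,Y)$ proportional to $F^2F'$, which makes it $O(\epsilon^2\delta^7)$.

**Step 4: evaluation.** Let a bar denote the average with weight $F\,ds/S_{\rm DB}$, so that $\overline{Q_T}=Q_{\rm path}$. Equation (23) gives $\bar s=O(\delta^2)$ and, up to errors $O(\delta^4)$,

$$\overline{s^2}=\ell^2/20,\qquad \overline F=\beta\ell^2/5,\qquad \overline{s^3}=\overline{sF}=0 .$$

Differentiate $\nabla U(X)=FT$ twice at the bifurcation. This gives $T'=-H_0^+U_3[v,v,\cdot]$, and hence $Q_T'/Q_T=-2U_3[v,v,h]$ there. Expanding $1/Q_T$ about $Q_{\rm path}$, we find

$$Q_{\rm path}\,\overline{1/Q_T}=1+\tfrac15\ell^2\,U_3[v,v,h]^2+O(\epsilon^2\delta^4).$$

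Relative to $S_{\rm DB}/Q_{\rm path}$, the second term of Eq. (26) contributes $\frac25\beta\ell^2U_3[v,h,h]+O(\epsilon^2\delta^4)$. The two corrections add up to $\chi\ell^2$.

**Step 5: away from the bifurcation.** For $\mu$ bounded below, it remains to show $S=S_{\rm DB}/Q_{\rm path}+O(\epsilon^2)$, since $\chi=O(\epsilon^2)$. Only small $\epsilon$ needs an argument, because $S_{\rm DB}/\Lambda\le S\le\Lambda S_{\rm DB}$.

Put $w=\dot x+\nabla U$ and $r=\dot x-\nabla U$. The least action needed to follow a given path is

$$\tfrac14\!\int w^T\Sigma^{-1}w=S_{\rm DB}+\tfrac14\|r\|_{L^2}^2+\tfrac14\!\int w^T(\Sigma^{-1}-I)w. \tag{27}$$

The path $\gamma$ costs $\int\dot\gamma^T\Sigma^{-1}\dot\gamma=S_{\rm DB}/Q_{\rm path}+O(\epsilon^2)$. Any cheaper path has $\|r\|_{L^2}^2\le C\epsilon$. We claim that, after a time shift, it satisfies $\|x-\gamma\|_{L^2}\le C\|r\|_{L^2}$.

Reverse time, so that the path leaves the saddle under the gradient flow with a small forcing. Take a small box around the saddle in stable and unstable coordinates. The stable coordinates contract, so the path first exits through an unstable face, say at time $0$. Let $\psi$ be its difference from the unstable branch that crosses the same face at that time. Then $\psi_u(0)=0$, and for $t\le0$,

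$$\frac{d}{dt}\big(|\psi_s|^2-\psi_u^2\big)\le-|\psi|^2/C+C|r|^2 .$$

Integration bounds $|\psi(0)|^2+\int_{-\infty}^0|\psi|^2$ by $C\|r\|_{L^2}^2$. Gronwall's inequality extends this bound to any fixed later time.

On the wrong branch, the path would enter another well or fall a fixed amount below $U=0$. It could not then end at $0$, since $U$ can rise by at most $\|r\|_{L^2}^2/4$. On the correct branch, strong convexity near $0$ extends the bound to all times. The constants are locally uniform in $K$, so compactness proves the claim.

Consequently $\|w-2\dot\gamma\|_{L^2}\le C\|r\|_{L^2}$. By Eq. (27), the saving over $\gamma$ is at most $C\epsilon\|r\|_{L^2}-\frac14\|r\|_{L^2}^2=O(\epsilon^2)$. This completes the proof of our second result.

**Theorem 2.** *Under the assumptions of this subsection, uniformly in $\Sigma$ and in $K\in(K_{SN},K_1]$,*

$$S=\frac{S_{\rm DB}}{Q_{\rm path}}\Big[1+\chi|\Delta|^2+O(\epsilon^2\mu^2)\Big]. \tag{28}$$

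*For small $\mu$, it suffices that $|\Sigma|\le\Lambda$ and $v^T\Sigma v\ge1/\Lambda$, so $\Sigma$ may be singular.*

The last assertion holds because Steps 1–4 never invert $\Sigma$.

### C. Noise model comparisons

**Collective-mode noise.** Both $Q$ and $Q_{\rm path}$ equal $v^T\Sigma v+O(\epsilon\mu)$. Theorem 2 therefore bounds the relative error of the IMA on a fixed network by $O(\epsilon\mu)$.

This order is attained. Take $\Sigma=I-\epsilon vv^T$ with $\epsilon\le1/2$, so that $\chi=0$. Since $\Delta/|\Delta|=v+O(\delta^2)$,

$$Q=1-\epsilon+O(\epsilon\delta^4),\qquad Q_{\rm path}=1-\epsilon+\frac{\epsilon|T'|^2\ell^2}{20}+O(\epsilon\delta^3).$$

Here $T'\ne0$ unless $U_3[v,v,\cdot]$ is parallel to $v$. In particular, $T'\neq0$ for every bridge with $N\ge3$. Thus Eq. (28) squares the order of the IMA's error.

**Arbitrary noise across a bridge.** Suppose the bifurcation occurs on a bridge separating $W$ nodes from $N-W$, with all other cosines positive. Only the bridge has $v_e\ne0$, so the two terms in Eq. (22) cancel. Hence $\chi=0$ for every covariance.

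We can also evaluate $Q_{\rm path}$. Let $b$ be the incidence vector of the bridge, and let $L$ be $H$ with the bridge removed. Put $b'=b/(v\cdot b)-v$ and $\zeta_m=-(L^+)^mb'$. The vector $(L+i\Omega)\zeta$ is parallel to $b$, so in Eq. (7),

$$\zeta\propto v+\sum_{m\ge1}(-i\Omega)^m\zeta_m .$$

Along $\gamma$, let $f=v\cdot\dot\gamma$, and let $y$ be the part of $\gamma$ orthogonal to $v$. Then $\dot y=Ly+fb'+\mathcal N(y)$, with $\mathcal N$ smooth and of second order. As a function of $v\cdot\gamma$, the speed $f$ has the form (23), and $y$ is smooth and vanishes at both ends. The $m$th time derivatives of $f$ and $y$ are therefore $O(\delta^mf)$. Differentiating the equation for $y$ and substituting repeatedly gives

$$\dot\gamma=fv+\dot f\zeta_1+\ddot f\zeta_2+\dddot f\zeta_3+f\dot f\zeta_*+O(\delta^4f),$$

with a bounded constant vector $\zeta_*$.

In $\dot\gamma^T\Sigma\dot\gamma$, the terms of relative order $\delta$ and $\delta^3$ are total derivatives. Hence

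$$\frac{\int\dot\gamma^T\Sigma\dot\gamma}{\int f^2}=v^T\Sigma v+\big(\zeta_1^T\Sigma\zeta_1-2v^T\Sigma\zeta_2\big)\frac{\int\dot f^2}{\int f^2}+O(\delta^4).$$

This is also the expansion of $\zeta^\dagger\Sigma\zeta$, normalized by $v\cdot\zeta=1$, at

$$\Omega^2=\frac{\int\dot f^2}{\int f^2}=\frac{\beta^2\ell^2}{5}+O(\delta^4).$$

Finally, $\beta\ell=Kv_e^2\cos\phi\,(1+O(\delta^2))$ and $v_e^2=N/[W(N-W)]$. Dividing by the same expression for $\Sigma=I$ and applying Theorem 2 gives the closed form

$$S=\frac{K\,[\,2\cos\phi-(\pi-2\phi)\sin\phi\,]}{\Theta(\Omega_*)}\,\big[1+O(\mu^2)\big],\qquad \Omega_*=\frac{KN\cos\phi}{\sqrt5\,W(N-W)}. \tag{29}$$

Reading the SF spectrum of the bridge at $\Omega_*$ instead of at zero gains a full order in $\mu$. It requires only one linear solve.

**Heterogeneous node noise on a long chain.** Take a chain with $N$ even and $K=1$. Give the two central nodes frequencies $\pm\sin\phi$, and all others zero. Choose $c=\cos\phi=N^{-1/2}$, so that $K/K_{SN}-1\sim1/(2N)$. Let the noise be independent, with fixed positive intensities: $g_{\rm in}^2$ on the $M=\lceil N^{3/4}\rceil$ nodes nearest the center on each side, and $g_{\rm out}^2$ elsewhere. All nodes are equally far from the saddle, so $Q\to g_{\rm out}^2$.

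Let $\Sigma_{\rm out}$ describe unit noise on the outer nodes alone. Monotonicity, subadditivity, and Eqs. (9) and (20) give

$$|Q_{\rm mem}-g_{\rm in}^2|\le\tfrac{16}3\,|g_{\rm out}^2-g_{\rm in}^2|\,\Gamma_{\rm out}(0),\qquad \Gamma_{\rm out}(0)=4c\int_0^\infty\sum_{i>M}p_i(t)^2\,dt .$$

Here $p_i(t)$ is the occupation probability of a random walk on the half-chain, started at the central site $1$ and killed there at rate $2c$. Without killing, the probabilities decrease in $i$, because their successive differences obey a heat equation with nonnegative data. Thus $p_i\le1/i$ and $\sum_{i>M}p_i^2\le1/M$.

For an integer $l<N/2$, the times $t\le l^2$ contribute at most $4cl^2/M$ to $\Gamma_{\rm out}(0)$. By Eq. (6), later times contribute at most $\|e^{-l^2H}\Delta\|^2$. To bound this, let $y$ equal $\Delta$ at the central nodes and taper linearly to zero over $l$ edges on each side. Then

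$$\|\Delta-y\|^2=\frac1{2cl},\qquad \|e^{-l^2H}y\|^2\le\frac{|y|^2}{l^2E}\le\frac1{2cl}.$$

Therefore $\Gamma_{\rm out}(0)\le4cl^2/M+2/(cl)$, which is $O(N^{-1/12})$ for $l=\lceil N^{7/12}\rceil$.

Theorem 1 applies with $\kappa=1/\pi$ and $D\sim2N^{-1/2}$. As $N\to\infty$,

$$\frac{S}{S_{\rm DB}}\to\frac1{g_{\rm in}^2},\qquad\text{whereas the IMA gives}\qquad\frac1{g_{\rm out}^2}. \tag{30}$$

The single-mode exponent is thus wrong by the full ratio of the intensities, which is arbitrary, although $K/K_{SN}\to1$. Escape is governed by the noise near the critical edge, even though those nodes are a vanishing fraction of the ones that slip.

## IV. CONCLUSION

Near the loss of synchrony, SFs determine the exponent for LFs through the response and autocovariance of one observable. Theorem 1 establishes this for general topologies and covariances, in a regime where the single-mode estimate can fail by any factor. For a fixed network, Theorem 2 reduces the relative error from order $\epsilon\mu$ to order $(\epsilon\mu)^2$. For bridges, Eq. (29) gives an explicit formula.

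These results concern the action as $\sigma\to0$ and do not give rate prefactors. The logarithmic power in Eq. (19) has not been optimized, and the constant in Eq. (28) depends on the network. Neither bound guarantees a small error when the noise is strongly anisotropic and the coupling is also far from the bifurcation. That regime, and networks with inertia, remain open.
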